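\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\oN}{\omega_{\mathrm{Na}}}
\newcommand{\oi}{\omega_{\mathrm{in}}}
\newcommand{\ui}{u_{\mathrm{in}}}

\begin{document}

\title[A short proof of the threshold estimate for Couette flow]
{A short proof of the transition threshold estimate for the 2-D Couette flow in a finite channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Li, Wei and Zhang proved that the Couette flow in a periodic channel with non-slip walls is stable under $H^2$ perturbations of size $cRe^{-1/2}$. We give a short, self-contained proof of their theorem, with the same stability norm. Enhanced dissipation, inviscid damping and the slip at the walls are all read off from one weak type inequality. The boundary layer is controlled by one pointwise bound, valid for every nonzero wave number. The zero-free property of the Airy integral on which this bound rests is proved by hand.
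\end{abstract}

\maketitle

\section{Introduction}

Plane Couette flow has no unstable eigenvalue at any Reynolds number \cite{Rom}, and yet it becomes turbulent in experiments. The two facts are compatible if the perturbations that the flow tolerates become small with the viscosity $\nu\sim Re^{-1}$. This leads to the transition threshold problem of Trefethen et al.\ \cite{TTRD}:

\smallskip
\emph{For a given norm, what is the least $\beta$ such that all perturbations of size $\ll\nu^\beta$ are stable?}
\smallskip

We consider this question in $\Omega=\T\times I$, where $\T=\R/2\pi\Z$ and $I=(-1,1)$. If $(y,0)+u$ solves the Navier-Stokes equations with non-slip walls, then $u=(u^1,u^2)$ satisfies
\begin{equation}\label{NS}
\left\{
\begin{aligned}
&\partial_tu-\nu\Delta u+y\partial_xu+(u^2,0)+u\cdot\nabla u+\nabla P=0,\qquad\nabla\cdot u=0,\\
&u|_{y=\pm1}=0,\qquad u|_{t=0}=\ui .
\end{aligned}
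\right.
\end{equation}
In two dimensions the known bounds depend on the boundary.
\begin{itemize}
\item On $\T\times\R$, one has $\beta=0$ for Gevrey data \cite{BMV} and $\beta\le\frac13$ for sufficiently regular Sobolev data \cite{MZ}.
\item On $\T\times I$ with non-slip walls, one has $\beta\le\frac12$ in $H^2$. This is the theorem of Chen, Li, Wei and Zhang \cite{CLWZ}. The instability found in \cite{BGMZ} suggests that the exponent is sharp.
\end{itemize}

The method of \cite{CLWZ} has been developed in several directions. Bedrossian and He \cite{BH} described the linear boundary layer more precisely. Other shear profiles were treated at the linear level in \cite{AH,CWZ}, and flows close to Couette at the nonlinear level, with a logarithmic loss, in \cite{BHILW}. Li, Shen and Zhang \cite{LSZ} reached the exponent $\frac12$ for a class of monotone flows. Their work gives a second proof of the Couette threshold, which takes the resolvent and corrector estimates of \cite{CLWZ,CWZ} as its input.

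Our purpose is to prove the theorem of \cite{CLWZ} from scratch in a few pages. Let $w=\partial_yu^1-\partial_xu^2$, and write $f_k=\frac1{2\pi}\int_\T fe^{-ikx}dx$ for the Fourier modes of a function $f$. With $L^pL^q=L^p(0,\infty;L^q(I))$, put $E_0=\|w_0\|_{L^\infty L^2}$ and, for $k\ne0$,
\[
E_k=\|(1-|y|)^{\frac12}w_k\|_{L^\infty L^2}+|k|\|u_k\|_{L^2L^2}+|k|^{\frac12}\|u_k\|_{L^\infty L^\infty}+(\nu k^2)^{\frac14}\|w_k\|_{L^2L^2}.
\]

\begin{theorem}[\cite{CLWZ}]\label{thm}
There are absolute constants $\nu_0,c,C>0$ with the following property. Let $0<\nu\le\nu_0$, and let $\ui\in H_0^1(\Omega)\cap H^2(\Omega)$ be divergence free with $\|\ui\|_{H^2}\le c\nu^{\frac12}$. Then the solution of \eqref{NS} is global and
\[
\sum_{k\in\Z}E_k\le C\|\ui\|_{H^2}\le Cc\nu^{\frac12}.
\]
\end{theorem}

The proof gives slightly more. Our linear estimate involves no $y$-derivative of the initial vorticity, so only $\sum_k\|w_k(0)\|_{L^2}$ has to be small. Besides textbook analysis, we quote only the classical well-posedness theory of the 2-D Navier-Stokes equations and the standard formulas \eqref{Ai1}--\eqref{Ai2} for the Airy function.

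\section{The linearized equation and main ideas of the proof}

\subsection{The linearized equation}

From now on $0<\nu\le1$, $\|\cdot\|$ is the norm of $L^2(I)$, and the constants in $\lesssim$, $\simeq$ and $O(\cdot)$ are absolute. Fix an integer $k\ge1$ and set
\[
\Delta_k=\partial_y^2-k^2,\qquad\delta=(\nu/k)^{\frac13},\qquad\kappa=k\delta=(\nu k^2)^{\frac13},\qquad\mu=\max(\kappa,\kappa^3).
\]
The number $\mu$ is the dissipation rate of the mode $k$. It satisfies
\begin{equation}\label{mu}
\nu k^2=\min(\mu,\mu^3)\le\mu^2 .
\end{equation}

For $h\in L^2(I)$ let $u[h]=(\psi',-ik\psi)$, where $\Delta_k\psi=h$ and $\psi(\pm1)=0$. The Green function of this problem is symmetric, and equals $-\frac{\sinh k(1+y)\sinh k(1-y')}{k\sinh2k}$ for $y\le y'$. Hence $|u[h](y)|\lesssim\int_Ie^{-k|y-y'|}|h(y')|\,dy'$, and Young's inequality gives
\begin{equation}\label{ell}
\|u[h]\|_{L^\infty}+k^{\frac12}\|u[h]\|\lesssim\min\big(\|h\|_{L^1},\,k^{-\frac12}\|h\|\big).
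\end{equation}
Integration by parts shows that
\begin{equation}\label{slip}
\psi'(\pm1)=\pm\int_Ihg_\pm\,dy,\qquad g_\pm(y)=\frac{\sinh k(1\pm y)}{\sinh2k}.
\end{equation}

We study the forced equation
\begin{equation}\label{L}
\partial_t\omega+iky\omega-\nu\Delta_k\omega=-ikf^1-\partial_yf^2,\qquad\omega|_{t=0}=\oi,
\end{equation}
always assuming that
\begin{equation}\label{data}
f^1,f^2\in L^2L^2,\qquad\oi\in L^2(I),\qquad\int_I\oi g_\pm\,dy=0 .
\end{equation}
By \eqref{slip}, the non-slip boundary condition is $\int_I\omega g_\pm\,dy=0$. The Navier-slip boundary condition is $\omega(t,\pm1)=0$. We measure the solution and the data by
\begin{align*}
\|\omega\|_X&=\|(1-|y|)^{\frac12}\omega\|_{L^\infty L^2}+k\|u[\omega]\|_{L^2L^2}+k^{\frac12}\|u[\omega]\|_{L^\infty L^\infty}+(\nu k^2)^{\frac14}\|\omega\|_{L^2L^2},\\
R&=\|\oi\|+\mu^{-\frac12}k\|f^1\|_{L^2L^2}+\nu^{-\frac12}\|f^2\|_{L^2L^2}.
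\end{align*}

A hat denotes the Laplace transform, $\hat f(s)=\int_0^\infty e^{-st}f(t)\,dt$. On the line $s=i\tau$ it is understood in the $L^2$ sense. The frequency seen at the wall $y=\pm1$, and the width of the boundary layer there, are
\[
\Lambda_\pm=\mu+|s\pm ik|,\qquad\ell_\pm=(\nu/\Lambda_\pm)^{\frac12}.
\]
Since $\nu=\kappa\delta^2$ and $\kappa\le\mu$, we have
\begin{equation}\label{width}
\ell_\pm\le\delta\le\nu^{\frac13},\qquad k\ell_\pm\le\mu .
\end{equation}

\subsection{Main ideas and plan of the paper}

The goal is the estimate $\|\omega\|_X\lesssim R$ for the non-slip problem. We decompose the solution once,
\[
\hat\omega=\hat\omega_{\mathrm{Na}}+d_+W_++d_-W_-,
\]
where $\oN$ solves \eqref{L} with the Navier-slip condition and $W_\pm$ are boundary layers. The data and the force are treated together, and the same decomposition serves for $\nu k^2\le1$ and $\nu k^2\ge1$.

In Section 3 we divide the equation by $\mu+i(\tau+ky)$, which never vanishes. This gives a weak type inequality with no cut-off at the critical layer and no discussion of where that layer lies. Three choices of the test function yield enhanced dissipation, inviscid damping and a bound on the slip of $\oN$.

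In Section 4 we bound $W_\pm$ pointwise by an exponential of width $\ell_\pm$ and mass $O(1)$. The norms $\|W_\pm\|_{L^1}$ and $\|(1-|y|)^{1/2}W_\pm\|$ are then $O(1)$ whatever the width. As the slip is integrable in $\tau$, Fourier inversion gives both $L^\infty_t$ estimates in Section 5, with no weighted energy estimate. Section 6 proves Theorem \ref{thm}.

Section 7 proves the lemma on the Airy function used in Section 4. At the corresponding point, \cite{CLWZ} takes from \cite{Rom} a zero-free half plane and the numerical value $-0.4843\ldots$ of the supremum of the real part of a logarithmic derivative. We need only the absence of zeros, and we prove it directly.

Several ingredients are borrowed. The splitting into a Navier-slip solution and two Airy correctors comes from \cite{CLWZ}. So do the idea of estimating the slip by duality with a cut-off at the wall, the treatment of the damped transport of $\oi$ by Plancherel's theorem, and the nonlinear argument of Section 6. Bounding a corrector uniformly in time by integrating over the spectral parameter is done in \cite{CLWZ,BH}. The zero-free statement in Lemma \ref{lem:zero} goes back to Wasow \cite{Was} (see also \cite{Rom}), and the idea of following the zeros as the wave number varies is due to Almog and Helffer \cite{AH}.

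\section{Estimates with Navier-slip boundary condition}

Let $\oN$ solve \eqref{L} with $\oN(t,\pm1)=0$, and set
\[
A=\mu^{\frac12}\|\oN\|_{L^2L^2},\qquad B=R+\nu^{\frac12}\|(\partial_y\oN,k\oN)\|_{L^2L^2}.
\]
Testing \eqref{L} with $\overline{\oN}$ shows that $A$ and $B$ are finite and that
\begin{equation}\label{energy}
\|\oN\|_{L^\infty L^2}^2+B^2\lesssim R^2+RA .
\end{equation}

\subsection{A weak type inequality}

In this section $s=i\tau$. Put
\begin{gather*}
\theta=\hat\omega_{\mathrm{Na}},\qquad D=\mu+i(\tau+ky),\qquad q=\theta-\oi/D,\\
G(\tau)=\mu^{\frac12}\|\theta\|+\nu^{\frac12}\|\theta'\|+\mu^{-\frac12}k\|\hat f^1\|+\nu^{-\frac12}\|\hat f^2\|,
\end{gather*}
where a prime means $\partial_y$. By Plancherel's theorem, $\|G\|_{L^2(\R)}\lesssim A+B$.

\begin{lemma}
For almost every $\tau$ and every $g\in H_0^1(I)$,
\begin{align}
\Big|\int_Iqg\,dy\Big|&\lesssim G\big(\mu^{\frac12}\|g/D\|+\nu^{\frac12}\|g'/D\|\big)\label{W1}\\
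&\lesssim G\big(k^{-\frac12}\|g\|^{\frac12}\|g'\|^{\frac12}+\nu^{\frac12}\mu^{-1}\|g'\|\big).\label{W2}
\end{align}
Moreover, for every $h\in L^2(I)$,
\begin{equation}\label{P}
\int_\R\Big|\int_I\frac hD\,dy\Big|^2d\tau\lesssim k^{-1}\|h\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
For almost every $\tau$, the transformed equation reads
\[
Dq=(\mu-\nu k^2)\theta-ik\hat f^1+(\nu\theta'-\hat f^2)'\quad\text{in }H^{-1}(I).
\]
Test it with $g/D$. By \eqref{mu} we have $0\le\mu-\nu k^2\le\mu$ and $\nu^{1/2}|D'/D|\le\nu^{1/2}k/\mu\le\mu^{1/2}$, and \eqref{W1} follows. For \eqref{W2}, use $\mu\int_\R|D|^{-2}dy=\pi/k$, $\|g\|_{L^\infty}^2\le\|g\|\|g'\|$ and $|D|\ge\mu$.

Finally, $\int_Ih/D\,dy$ is the Laplace transform of $e^{-\mu t}\int_Ie^{-ikty}h\,dy$. So \eqref{P} follows from Plancherel's theorem, applied in $t$ and then in $y$.
\end{proof}

\subsection{Enhanced dissipation and inviscid damping}

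\begin{proposition}\label{prop:Na}
We have $\|G\|_{L^2(\R)}+\|\oN\|_X\lesssim R$.
\end{proposition}

\begin{proof}
We claim that $A\lesssim B$. If $\mu=\nu k^2$, this is trivial. Otherwise $\mu^3=\nu k^2$, that is, $\mu k^{-1/2}=(\mu\nu)^{1/4}$. Taking $g=\bar\theta$ in \eqref{W2}, we get
\[
\mu\|\theta\|^2\lesssim\mu\|\oi/D\|\|\theta\|+G\Big(\big(\mu^{\frac12}\|\theta\|\big)^{\frac12}\big(\nu^{\frac12}\|\theta'\|\big)^{\frac12}+\nu^{\frac12}\|\theta'\|\Big).
\]
Since $\mu\int_\R|D|^{-2}d\tau=\pi$, integration in $\tau$ gives
\[
A^2\lesssim RA+(A+B)\big((AB)^{\frac12}+B\big).
\]
As $R\le B$, the claim follows from Young's inequality. Now \eqref{energy} yields
\[
\|\oN\|_{L^\infty L^2}+A+B\lesssim R .
\]
This bounds $G$. By \eqref{mu} and \eqref{ell}, it also bounds every term of $\|\oN\|_X$ except the second.

For that term, take $g=\bar\psi$ in \eqref{W2}, where $u[q]=(\psi',-ik\psi)$. Since $\nu^{1/2}\mu^{-1}\le k^{-1}$, we find $\|u[q]\|^2\lesssim k^{-1}G\|u[q]\|$, and so $k\|u[q]\|\lesssim G$. For the other part of $\theta$, use the orthonormal basis $e_j=\sin\frac{\pi j(1+y)}2$ and \eqref{P} with $h=\oi e_j$:
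\[
\int_\R\|u[\oi/D]\|^2d\tau=\sum_{j\ge1}\frac1{k^2+(\pi j/2)^2}\int_\R\Big|\int_I\frac{\oi e_j}D\,dy\Big|^2d\tau\lesssim k^{-2}\|\oi\|^2 .
\]
Therefore $k\|u[\oN]\|_{L^2L^2}\lesssim R$.
\end{proof}

\subsection{Bounds on the slip}

Let $c_\pm(s)=\int_I\hat\omega_{\mathrm{Na}}(s)g_\pm\,dy$.

\begin{proposition}\label{prop:c}
On the line $s=i\tau$,
\[
\|c_\pm\|_{L^1(\R)}+\|(1+\Lambda_\pm)^{\frac12}c_\pm\|_{L^2(\R)}\lesssim k^{-\frac12}R .
\]
\end{proposition}

\begin{proof}
Fix a sign and omit it from $c,g,\Lambda,\ell$. Put $z=1\mp y$ and $\sigma=\tau\pm k$. Then
\[
D=\mu+i(\sigma\mp kz),\qquad\Lambda=\mu+|\sigma|,\qquad|g|+k^{-1}|g'|\lesssim e^{-kz}.
\]
Let $m=1+\mu$ and $\Pi=m(1+|\sigma|/m)^{5/4}$. We have $\int_\R\Pi^{-1}d\tau=8$ and $1+\Lambda\le\Pi\le(1+\Lambda)^2$. By the Cauchy-Schwarz inequality, it suffices to prove
\begin{equation}\label{goal}
k\int_\R\Pi|c|^2d\tau\lesssim R^2 .
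\end{equation}

Let $\chi=\max(1-z/\ell,0)$, so that $(1-\chi)g\in H_0^1(I)$. On the support of $\chi$ we have $kz\le\mu$ by \eqref{width}, and hence $|D|\ge\Lambda/3$. Write
\[
c=\int_I\frac{\oi g}D\,dy-\int_I\frac{\oi\chi g}D\,dy+\int_Iq(1-\chi)g\,dy+\int_I\theta\chi g\,dy=:T_1+T_2+T_3+T_4 .
\]
The compatibility condition in \eqref{data} gives $(\mu+i\sigma)T_1=\pm i\int_Ikzg\,\oi/D\,dy$. Both $g$ and $kzg$ are bounded, so \eqref{P} implies
\[
k\int_\R\Pi|T_1|^2d\tau\le k\int_\R(1+\Lambda)^2|T_1|^2d\tau\lesssim\|\oi\|^2 .
\]

We estimate $T_2$ by the Cauchy-Schwarz inequality, $T_3$ by \eqref{W1} and $\nu k^2\le\mu$, and $T_4$ by $|\theta|\le z^{1/2}\|\theta'\|$. This gives
\[
|T_2|^2\lesssim\frac{\ell}{\Lambda^2}\|\oi\|^2,\qquad
|T_3|^2\lesssim\Big(\mu\|e^{-kz}/D\|^2+\frac\nu{\ell\Lambda^2}\Big)G^2,\qquad
|T_4|^2\lesssim\frac{\ell^3}\nu G^2 .
\]
Here $\nu/(\ell\Lambda^2)=\ell^3/\nu=\ell/\Lambda=\nu^{1/2}\Lambda^{-3/2}$. We have $\Pi\le m(\Lambda/\mu)^{5/4}$, and $mk\nu^{1/2}\le2\mu^{3/2}$ by \eqref{mu}. Therefore
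\[
k\Pi\,\nu^{\frac12}\Lambda^{-\frac32}\le2(\mu/\Lambda)^{\frac14}\le2 .
\]
The remaining coefficient is bounded by a convolution of two Poisson kernels:
\[
k\mu\|e^{-kz}/D\|^2\le\int_\R\frac1{1+\xi^2}\,\frac{\mu}{\mu^2+(\sigma-\xi)^2}\,d\xi=\frac{\pi m}{m^2+\sigma^2}\lesssim\frac1\Pi .
\]
Altogether,
\[
k\Pi\big(|T_2|^2+|T_3|^2+|T_4|^2\big)\lesssim\mu^{\frac14}\Lambda^{-\frac54}\|\oi\|^2+G^2 .
\]
Since $\int_\R\mu^{1/4}\Lambda^{-5/4}d\tau=8$, Proposition \ref{prop:Na} gives \eqref{goal}.
\end{proof}

\section{Bounds on the boundary correctors}

Let $\cA(\zeta)=\Ai(e^{-i\pi/3}\zeta)$. The function $V(Y)=\cA(\zeta+iY)$ solves
\begin{equation}\label{V}
V''=(\zeta+iY)V .
\end{equation}
Define
\[
W(\zeta,Y)=\frac{\cA(\zeta+iY)}{\cA(\zeta)},\qquad b(\kappa,\zeta)=\int_0^\infty W(\zeta,Y)e^{-\kappa Y}dY .
\]
The following lemma is proved in Section 7.

\begin{lemma}\label{lem:Airy}
The function $\cA$ has no zeros in $\re\zeta\ge0$. There is an absolute constant $c_0>0$ such that, whenever $\kappa\ge0$, $\re\zeta\ge\kappa^2$ and $Y\ge0$,
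\[
|W(\zeta,Y)|\le e^{-c_0(1+|\zeta|)^{1/2}Y},\qquad|b(\kappa,\zeta)|\ge c_0(1+|\zeta|)^{-\frac12}.
\]
\end{lemma}

\begin{proposition}\label{prop:W}
For $\re s\ge0$, the equation $(s+iky-\nu\Delta_k)W_\pm=0$ has solutions $W_\pm(s,y)$, holomorphic in $s$, such that
\begin{gather}
\|W_\pm\|_{L^1(I)}+\|(1-|y|)^{\frac12}W_\pm\|\lesssim1,\qquad\nu^{\frac14}\|W_\pm\|\lesssim\Lambda_\pm^{\frac14},\label{Wnorm}\\
\int_IW_\pm g_\pm\,dy=1+O(\delta),\qquad\int_IW_\pm g_\mp\,dy=O(\delta).\label{Wmatrix}
\end{gather}
\end{proposition}

\begin{proof}
With $z=1+y$ and $\zeta=\kappa^2+(s-ik)/\kappa$, set
\[
W_-(s,y)=\frac{W(\zeta,z/\delta)}{\delta\,b(\kappa,\zeta)},\qquad W_+(s,y)=\overline{W_-(\bar s,-y)} .
\]
By symmetry it is enough to consider $W_-$. In the variable $Y=z/\delta$ we have $s+iky-\nu\Delta_k=\kappa(\zeta+iY-\partial_Y^2)$, so $W_-$ is a solution. Since $\re s\ge0$,
\[
\kappa(1+|\zeta|)=\kappa+|\kappa^3+s-ik|\simeq\Lambda_-,\qquad\text{and so}\qquad\delta(1+|\zeta|)^{-\frac12}\simeq\ell_- .
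\]
Thus Lemma \ref{lem:Airy} gives, for an absolute constant $c_1>0$,
\begin{equation}\label{point}
|W_-(s,y)|\lesssim\ell_-^{-1}e^{-c_1z/\ell_-}\qquad(z\ge0),
\end{equation}
which implies \eqref{Wnorm}.

By convexity, $0\le g_+\le z/2$ on $I$, so $\int_IW_-g_+\,dy=O(\ell_-)$. By construction, $\int_0^\infty W_-e^{-kz}dz=1$, and by \eqref{point} the range $z\ge2$ contributes $O(\ell_-)$ to this integral. Since $g_-=e^{-kz}-e^{-2k}g_+$ and $\ell_-\le\delta$, we obtain \eqref{Wmatrix}.
\end{proof}

\section{Space-time estimates with non-slip boundary condition}

Under \eqref{data}, the Galerkin method gives a unique solution $\omega=\Delta_k\varphi$ of \eqref{L} with
\[
\varphi\in C([0,\infty);H_0^1(I))\cap L^2_{\mathrm{loc}}([0,\infty);H_0^2(I)).
\]
Indeed, testing with $-\bar\varphi$ yields
\[
\frac d{dt}\|u[\omega]\|^2+2\nu\|\omega\|^2\le2\|u[\omega]\|^2+\|f^1\|^2+\|f^2\|^2 .
\]
In particular $e^{-t}\omega\in L^2L^2$, so $\hat\omega(s)$ is defined for $\re s>1$.

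\begin{proposition}\label{prop:main}
There is an absolute constant $\nu_0>0$ such that, for $0<\nu\le\nu_0$ and $k\ge1$, this solution satisfies $\|\omega\|_X\lesssim R$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:Na}, it suffices to estimate $\omega_b=\omega-\oN$.

\smallskip
\textbf{Step 1.} Construction of the boundary layer.

Since $\delta\le\nu_0^{1/3}$, we can choose $\nu_0$ so that the $2\times2$ matrix in \eqref{Wmatrix} is invertible, with inverse $\mathrm{Id}+O(\delta)$. Then $W_\pm$ are linearly independent, and for $\re s\ge0$ there is a unique
\[
\Phi(s)=d_+W_++d_-W_-\qquad\text{with}\qquad\int_I\Phi(s)g_\pm\,dy=-c_\pm(s).
\]
Its coefficients satisfy $|d_\pm|\lesssim|c_\pm|+\delta|c_\mp|$. From $\Lambda_\pm\le\Lambda_\mp+2k$ and $\delta\le k^{-1/3}$ we get $\delta\Lambda_\pm^{1/4}\lesssim(1+\Lambda_\mp)^{1/4}$. Hence \eqref{Wnorm} and \eqref{ell} give
\begin{align}
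\|(1-|y|)^{\frac12}\Phi\|+\|u[\Phi]\|_{L^\infty}+k^{\frac12}\|u[\Phi]\|&\lesssim|c_+|+|c_-|,\label{Phi1}\\
\nu^{\frac14}\|\Phi\|&\lesssim\sum_\pm(1+\Lambda_\pm)^{\frac14}|c_\pm| .\label{Phi2}
\end{align}

\textbf{Step 2.} Identification with $\omega_b$.

For $\re s>1$, the function $\hat\omega_b$ solves the second order equation $(s+iky-\nu\Delta_k)\hat\omega_b=0$ on $I$, and $\int_I\hat\omega_bg_\pm\,dy=-c_\pm$. So $\hat\omega_b=\Phi$ there.

The functions $c_\pm$ are Laplace transforms of functions in $L^2(0,\infty)$, so they belong to the Hardy space of the half plane $\re s>0$. By \eqref{Phi1}, so does the holomorphic $L^2(I)$-valued function $u[\Phi]$. By the Paley-Wiener theorem, it is the Laplace transform of an element of $L^2L^2$ whose Fourier transform is $u[\Phi(i\tau)]$. By uniqueness of the Laplace transform, this element is $u[\omega_b]$. Taking the curl, we see that $\omega_b$ is the inverse Fourier transform of $\Phi(i\tau)$.

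\smallskip
\textbf{Step 3.} Conclusion.

Apply Minkowski's inequality to the two $L^\infty_t$ terms of $\|\omega_b\|_X$, and Plancherel's theorem to the two $L^2_t$ terms. By \eqref{Phi1}, \eqref{Phi2} and Proposition \ref{prop:c},
\[
\|\omega_b\|_X\lesssim k^{\frac12}\sum_\pm\Big(\|c_\pm\|_{L^1(\R)}+\|(1+\Lambda_\pm)^{\frac14}c_\pm\|_{L^2(\R)}\Big)\lesssim R .\qedhere
\]
\end{proof}

\section{Nonlinear stability}

We now prove Theorem \ref{thm}. For divergence free $\ui\in H_0^1\cap H^2$, problem \eqref{NS} has a unique global solution, and
\begin{equation}\label{reg}
u\in L^2(0,T;H^3(\Omega)),\qquad\partial_tu\in L^2(0,T;H^1(\Omega))\qquad\text{for all }T<\infty .
\end{equation}
This is the classical 2-D theory \cite[Ch.~III, \S3]{Tem} together with elliptic regularity for the Stokes operator. The two Couette terms are linear and of lower order.

In this section all time norms, including those in $E_k$, are taken over $[0,T]$. Let
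\[
\mathcal E(T)=\sum_kE_k,\qquad\varepsilon=\sum_k\|w_k(0)\|\lesssim\|\ui\|_{H^2},
\]
where the last bound is the Cauchy-Schwarz inequality in $k$. We may assume $\varepsilon>0$.

We first check that $\mathcal E$ is continuous. We have
\[
\|w_k\|_{L^\infty L^2}^2\le\|w_k(0)\|^2+2\|w_k\|_{L^2L^2}\|\partial_tw_k\|_{L^2L^2},
\]
so \eqref{reg} implies $\sum_k\big(k^2\|w_k\|_{L^\infty L^2}^2+k^4\|w_k\|_{L^2L^2}^2\big)<\infty$. By \eqref{ell},
\[
E_k\lesssim(1+T^{\frac12})\|w_k\|_{L^\infty L^2}+|k|^{\frac12}\|w_k\|_{L^2L^2}.
\]
Hence $\mathcal E(T)$ is finite and $\mathcal E(0)\lesssim\varepsilon$. Each $E_k$ is continuous and nondecreasing in $T$, so $\mathcal E$ is continuous by dominated convergence.

For $k\ge1$, the mode $w_k$ solves \eqref{L} with the non-slip condition, with $u_k=u[w_k]$ and
\[
f_k^j=(u^jw)_k=\sum_lu_l^jw_{k-l}\qquad(j=1,2).
\]
Incompressibility and the boundary condition give $|u_l^2(t,y)|\le(1-|y|)^{1/2}|l|\|u_l^1(t)\|$ for every $l\in\Z$. Therefore
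\begin{equation}\label{f2}
\|f_k^2\|_{L^2L^2}\le\sum_lE_lE_{k-l}\qquad(k\in\Z).
\end{equation}
Let $k\ge1$. If $l\notin\{0,k\}$, then $2|l||k-l|\ge k$, and so
\[
\|u_l^1w_{k-l}\|_{L^2L^2}\le\|u_l\|_{L^\infty L^\infty}\|w_{k-l}\|_{L^2L^2}\lesssim(\nu k^2)^{-\frac14}E_lE_{k-l}.
\]
Since $\|u_0^1\|_{L^\infty}\lesssim\|w_0\|$ and $\|u_k\|_{L^\infty}\lesssim\|w_k\|$, the terms $l=0$ and $l=k$ are both $\lesssim\|w_0\|_{L^\infty L^2}\|w_k\|_{L^2L^2}\le(\nu k^2)^{-1/4}E_0E_k$. Using $\mu\ge(\nu k^2)^{1/2}$, we obtain
\[
\mu^{-\frac12}k\|f_k^1\|_{L^2L^2}\lesssim\nu^{-\frac12}\sum_lE_lE_{k-l}.
\]
Now apply Proposition \ref{prop:main}, with the forces set to zero for $t>T$. It gives
\begin{equation}\label{Ek}
E_k\lesssim\|w_k(0)\|+\nu^{-\frac12}\sum_lE_lE_{k-l}.
\end{equation}

The same bound holds for $k\le-1$ by conjugation. It also holds for $k=0$. Indeed, $u\cdot\nabla u^1=\frac12\partial_x|u|^2+u^2w$, so the mean flow satisfies
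\[
(\partial_t-\nu\partial_y^2)u_0^1=-f_0^2,\qquad u_0^1(t,\pm1)=0 .
\]
Testing with $-\partial_y^2u_0^1$ gives $E_0\le\|w_0(0)\|+\nu^{-1/2}\|f_0^2\|_{L^2L^2}$, and \eqref{f2} applies.

Summing \eqref{Ek} over $k$, we find an absolute constant $C_1$ such that
\[
\mathcal E(0)\le C_1\varepsilon,\qquad\mathcal E(T)\le C_1\varepsilon+C_1\nu^{-\frac12}\mathcal E(T)^2\quad\text{for all }T .
\]
If $c$ is small enough, then $4C_1^2\varepsilon<\nu^{1/2}$, and $\mathcal E$ cannot take the value $2C_1\varepsilon$. By continuity, $\mathcal E(T)<2C_1\varepsilon$ for all $T$. Letting $T\to\infty$ proves Theorem \ref{thm}.\qed

\section{Estimates for the Airy function}

It remains to prove Lemma \ref{lem:Airy}. We use the following standard facts \cite[\S\S9.2, 9.7, 9.10]{DLMF}. The function $\Ai$ is entire and solves $\Ai''(z)=z\Ai(z)$. As $|z|\to\infty$, uniformly in $|\arg z|\le5\pi/6$,
\begin{equation}\label{Ai1}
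\Ai(z)\sim\frac{e^{-\frac23z^{3/2}}}{2\sqrt\pi\,z^{1/4}},\qquad\frac{\Ai'(z)}{\Ai(z)}\sim-z^{\frac12}.
\end{equation}
Moreover,
\begin{equation}\label{Ai2}
\Ai(0)=\frac{3^{-2/3}}{\Gamma(2/3)}=0.3550\ldots,\quad-\Ai'(0)=\frac{3^{-1/3}}{\Gamma(1/3)}=0.2588\ldots,\quad\int_0^\infty\Ai(t)\,dt=\frac13 .
\end{equation}
By \eqref{Ai1}, $V(Y)=\cA(\zeta+iY)$ and $V'(Y)$ decay faster than any exponential as $Y\to+\infty$, locally uniformly in $\zeta\in\mathbb C$. In this section $\kappa\ge0$ is a free parameter, and
\[
\Sigma=\{(\kappa,\zeta):\ \kappa\ge0,\ \re\zeta\ge\kappa^2\}.
\]

\subsection{Decay of $W$ and asymptotics of $b$}

For $\re\zeta\ge0$, equation \eqref{V} gives
\[
-\re\big(V'(0)\overline{V(0)}\big)=\int_0^\infty\big(|V'|^2+\re\zeta\,|V|^2\big)dY>0 .
\]
Hence $\cA(\zeta)\ne0$, and $a(\zeta)=-V'(0)/V(0)=-i\cA'(\zeta)/\cA(\zeta)$ has positive real part. By \eqref{Ai1}, $a(\zeta)\sim\zeta^{1/2}$ as $|\zeta|\to\infty$ in the half plane. By compactness,
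\[
\re a(\zeta)\gtrsim(1+|\zeta|)^{\frac12}\qquad(\re\zeta\ge0).
\]
Now
\begin{equation}\label{Wexp}
W(\zeta,Y)=\exp\Big(-\int_0^Ya(\zeta+it)\,dt\Big).
\end{equation}
The set $[0,Y]\setminus(|\zeta|/2,2|\zeta|)$ has measure at least $Y/4$, and $|\zeta+it|\ge|\zeta|/2$ on it. This proves the bound on $W$ in Lemma \ref{lem:Airy}.

Put $Y=|\zeta|^{-1/2}\xi$. For fixed $\xi$, \eqref{Wexp} shows that $W(\zeta,Y)-e^{-\zeta^{1/2}Y}\to0$ as $|\zeta|\to\infty$. This difference is at most $e^{-c_0\xi}+e^{-\xi/\sqrt2}$ in modulus. By dominated convergence, uniformly in $\kappa\ge0$,
\begin{equation}\label{basym}
b(\kappa,\zeta)=\frac1{\kappa+\zeta^{1/2}}+o\big(|\zeta|^{-\frac12}\big)\qquad(|\zeta|\to\infty,\ \re\zeta\ge0).
\end{equation}
On $\Sigma$ we have $\kappa\le|\zeta|^{1/2}$, so the lower bound on $b$ holds outside a compact subset of $\Sigma$. Since $b$ is continuous, we only have to show that it has no zeros in $\Sigma$.

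\subsection{The case $\kappa=0$}

\begin{lemma}\label{lem:zero}
We have $b(0,\zeta)\ne0$ for $\re\zeta\ge0$.
\end{lemma}

\begin{proof}
By \eqref{basym}, $b(0,\cdot)$ takes no value in $(-\infty,0]$ on large semicircles. By the argument principle, it suffices to prove the same on the imaginary axis. For $x\in\R$, let
\[
h(x)=\frac{\cA(-ix)}{\cA(0)}=\frac{\Ai(-e^{i\pi/6}x)}{\Ai(0)},\qquad H(x)=\int_{-\infty}^xh(t)\,dt .
\]
Then $b(0,-ix)=H(x)/h(x)$, and we must show that $H/h\notin(-\infty,0]$.

We have $h''=-ixh$ and $h(0)=1$. From \eqref{Ai2}, rotating the ray of integration in the case of $H(0)$, we get
\[
h'(0)=p_1e^{i\pi/6},\qquad H(0)=p_2e^{-i\pi/6},\qquad0.72<p_1<0.73,\quad0.93<p_2<0.94 .
\]
Set $J=\im(h\bar H)$, $M=-\im(h'\bar h)$ and $N=|H|^2$. Differentiation gives
\begin{equation}\label{JM}
J'=\im(h'\bar H),\qquad J''=-\tfrac12xN'-M,\qquad M'=x|h|^2 .
\end{equation}
Note that $H/h$ is not real at any point where $J\ne0$.

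\smallskip
\textbf{Case 1.} $x\le0$.

The functions $J,J',M,xN$ tend to $0$ at $-\infty$. By \eqref{JM}, $M<0$ on $(-\infty,0]$, and so $(J'+\frac12xN)'=\frac12N-M>0$ there. Hence $J'>-\frac12xN\ge0$, and therefore $J>0$.

\smallskip
\textbf{Case 2.} $0\le x\le3$.

The Taylor series of $h$ is $\sum_{n\ge0}(-i)^n(\alpha_n+p_1e^{i\pi/6}\gamma_n)$, where
\[
\alpha_0=1,\qquad\gamma_0=x,\qquad\alpha_n=\frac{x^3\alpha_{n-1}}{3n(3n-1)},\qquad\gamma_n=\frac{x^3\gamma_{n-1}}{3n(3n+1)} .
\]
As $x^3\le27$, both sequences are nonincreasing for $n\ge1$, and $\alpha_3\le\frac38\alpha_1$. Thus
\begin{align*}
-2\im(e^{-i\pi/6}h)&=(\alpha_0-\alpha_2+\cdots)+\sqrt3\,(\alpha_1-\alpha_3+\cdots)+2p_1(\gamma_1-\gamma_3+\cdots)\\
&\ge1-\alpha_1+\tfrac{5\sqrt3}8\alpha_1>0 .
\end{align*}
So on $[0,3]$ the function $h$ stays in the open half plane $\{z:\im(e^{-i\pi/6}z)<0\}$. This half plane contains $H(0)$, and hence also $H(x)=H(0)+\int_0^xh\,dt$. It follows that $H/h\notin(-\infty,0]$.

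\smallskip
\textbf{Case 3.} $x\ge3$.

We show that $J(x)<0$. By Taylor's formula, \eqref{JM} and an integration by parts,
\begin{align}
2J(x)&=2J(0)+2J'(0)x+\int_0^x\big((x-2t)N(t)-2(x-t)M(t)\big)dt\notag\\
&\le1+\tfrac65x+\int_0^x(x-t)\big(\tfrac12N(t/2)-2M(t)\big)dt .\label{J}
\end{align}
Here we used $2J(0)=p_2<1$ and $2J'(0)=\sqrt3\,p_1p_2<\frac65$. In the term with $N$, we discarded the range $t>x/2$ and then replaced $t$ by $t/2$.

The function $r=|h|>0$ is convex, because $\re(h''\bar h)=0$ gives $rr''=|h'|^2-(r')^2\ge0$. Also $r(0)=1$ and $r'(0)=\frac{\sqrt3}2p_1>\frac12$. So for $t\ge0$ the function $r$ is increasing and $r(t)\ge1+t/2$. Let $S(t)=\int_0^t\xi\,r(\xi)^2d\xi$. Then
\[
M(t)=S(t)-\frac{p_1}2,\qquad S(t)\ge\frac{t^2}2+\frac{t^3}3+\frac{t^4}{16}.
\]
Jensen's inequality gives $S(t)\ge\frac{t^2}2r(2t/3)^2\ge\frac{t^2}2r(t/2)^2$, whence
\[
N(t/2)\le\big(1+\tfrac t2r(t/2)\big)^2\le2+S(t).
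\]
Consequently $\frac12N(t/2)-2M(t)\le\frac74-\frac32S(t)$, and \eqref{J} yields
\[
2J(x)\le\Big(1+\frac65x+\frac78x^2\Big)-\Big(\frac{x^4}{16}+\frac{x^5}{40}+\frac{x^6}{320}\Big).
\]
At $x=3$ the first bracket equals $12.475$, while the second exceeds $5+6+2=13$. The right-hand side divided by $x^2$ is decreasing in $x$. Hence $J(x)<0$ for all $x\ge3$.
\end{proof}

\subsection{End of the proof of Lemma \ref{lem:Airy}}

The function
\[
F(\kappa,\zeta)=\int_0^\infty\cA(\zeta+iY)e^{-\kappa Y}dY
\]
is entire in both variables, and equals $\cA(\zeta)b(\kappa,\zeta)$ on $\Sigma$. Integrating $V'e^{-\kappa Y}$ and $V''e^{-\kappa Y}$ by parts and using \eqref{V}, we obtain on $\Sigma$
\begin{equation}\label{F}
i\partial_\zeta F=\kappa F-\cA,\qquad i\partial_\kappa F=(\zeta-\kappa^2)F+(\kappa-a)\cA .
\end{equation}

Suppose that $F$ has zeros in $\Sigma$. By \eqref{basym} they form a compact set, so there is one, $(\kappa_*,\zeta_*)$, with $\kappa_*$ minimal. Lemma \ref{lem:zero} shows that $\kappa_*>0$. At this point $i\partial_\zeta F=-\cA(\zeta_*)\ne0$. The implicit function theorem therefore gives a curve of zeros $\zeta(\kappa)$ with $\zeta(\kappa_*)=\zeta_*$, and by \eqref{F} it satisfies $\zeta'(\kappa_*)=\kappa_*-a(\zeta_*)$. Thus
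\[
\frac d{d\kappa}\big(\re\zeta(\kappa)-\kappa^2\big)\Big|_{\kappa=\kappa_*}=-\kappa_*-\re a(\zeta_*)<0 .
\]
So $(\kappa,\zeta(\kappa))\in\Sigma$ for $\kappa$ slightly smaller than $\kappa_*$, contrary to the choice of $\kappa_*$. Hence $b$ has no zeros in $\Sigma$, and Lemma \ref{lem:Airy} is proved.\qed

\begin{thebibliography}{99}

\bibitem{AH} Y. Almog and B. Helffer, \emph{On the stability of laminar flows between plates}, Arch. Ration. Mech. Anal. 241 (2021); arXiv:1908.06328.

\bibitem{BH} J. Bedrossian and S. He, \emph{Inviscid damping and enhanced dissipation of the boundary layer for 2D Navier-Stokes linearized around Couette flow in a channel}, Comm. Math. Phys. 379 (2020); arXiv:1909.07230.

\bibitem{BHILW} J. Bedrossian, S. He, S. Iyer, L. Li and F. Wang, \emph{Stability threshold of close-to-Couette shear flows with no-slip boundary conditions in 2D}, arXiv:2510.16378.

\bibitem{BMV} J. Bedrossian, N. Masmoudi and V. Vicol, \emph{Enhanced dissipation and inviscid damping in the inviscid limit of the Navier-Stokes equations near the two dimensional Couette flow}, Arch. Ration. Mech. Anal. 219 (2016); arXiv:1408.4754.

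\bibitem{BGMZ} D. Bian, E. Grenier, N. Masmoudi and W. Zhao, \emph{Boundary driven instabilities of Couette flows}, Comm. Math. Phys. (2025).

\bibitem{CLWZ} Q. Chen, T. Li, D. Wei and Z. Zhang, \emph{Transition threshold for the 2-D Couette flow in a finite channel}, Arch. Ration. Mech. Anal. 238 (2020); arXiv:1808.08736.

\bibitem{CWZ} Q. Chen, D. Wei and Z. Zhang, \emph{Linear inviscid damping and enhanced dissipation for monotone shear flows}, Comm. Math. Phys. 400 (2023).

\bibitem{LSZ} Z. Li, S. Shen and Z. Zhang, \emph{Asymptotic stability threshold of the 2-D monotone shear flow with no-slip boundary condition}, arXiv:2603.01797.

\bibitem{MZ} N. Masmoudi and W. Zhao, \emph{Stability threshold of two-dimensional Couette flow in Sobolev spaces}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire 39 (2022).

\bibitem{DLMF} F. W. J. Olver, D. W. Lozier, R. F. Boisvert and C. W. Clark (eds.), \emph{NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010.

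\bibitem{Rom} V. A. Romanov, \emph{Stability of plane-parallel Couette flow}, Funct. Anal. Appl. 7 (1973), 137--146.

\bibitem{Tem} R. Temam, \emph{Navier-Stokes Equations: Theory and Numerical Analysis}, North-Holland, 1977.

\bibitem{TTRD} L. N. Trefethen, A. E. Trefethen, S. C. Reddy and T. A. Driscoll, \emph{Hydrodynamic stability without eigenvalues}, Science 261 (1993), 578--584.

\bibitem{Was} W. Wasow, \emph{On small disturbances of plane Couette flow}, J. Res. Nat. Bur. Standards 51 (1953), 195--202.

\end{thebibliography}

\end{document}
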